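# A linear-algebra proof of Sanyal's bound on the vertices of Minkowski sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanyal used Gale duality and van Kampen-type obstructions to bound the number of vertices of a Minkowski sum of at least $d$ polytopes in $\mathbb R^d$. We prove his theorem, with weaker hypotheses and a better constant, from the fact that $d+1$ vectors in $\mathbb R^d$ are linearly dependent. We also give short, independent proofs of two stronger statements: his theorem on projected products of simplices, and the sharp vertex bound found later.

## 1. Introduction

Let $P_1,\dots,P_r\subset\mathbb R^d$ be polytopes with vertex sets $V_1,\dots,V_r$. Put $n_i=|V_i|$ and $N=n_1\cdots n_r$, and write $f_0$ for the number of vertices. Trivially $f_0(P_1+\dots+P_r)\le N$. Fukuda and Weibel [2] showed that equality is possible when $r<d$. The main theorem of Sanyal's paper treats the remaining range.

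**Sanyal's theorem** [9, Theorem 1.3]. *If $r\ge d\ge 2$ and $n_i\ge d+1$ for all $i$, then*
$$f_0(P_1+\dots+P_r)\le\Bigl(1-\frac1{(d+1)^r}\Bigr)N .$$

The condition $d\ge2$ is implicit in [9]. For $d=1$ the inequality reads $2\le 2^r-1$, which is true for $r\ge2$ and false for $r=1$.

### Previous work

Sanyal deduces the bound from a stronger *projection theorem* [9, Theorem 2.2]: a polytope combinatorially equivalent to a product of $d$ simplices of dimension $d$ loses a vertex under every linear map to $\mathbb R^d$. His proof uses Gale duality and a perturbation to embed a simplicial complex in a sphere. It then excludes the embedding by Sarkaria's theorem and a colouring of Kneser graphs. Rörig and Sanyal [8] and Matschke, Pfeifle and Pilaud [6] extended this method, in particular to products of triangles.

Other approaches to Minkowski sums are known.

* An argument of Živaljević and Bárány, recorded in [9, Section 6], uses the colourful Helly theorem. It requires $r\ge d+1$, so it misses the critical case $r=d$.
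* Weibel's thesis [10] shows that if $r\ge d$ and all $n_i\ge2$, then the value $N$ is attained only by sums of $d$ segments. I take this statement from [11] and have not been able to consult its proof.
* Weibel [11] expresses the face numbers of a generic sum through those of its subsums with fewer than $d$ terms. This leads to tight vertex bounds. The proof counts recursively defined "western-most corners" of spherical cells.
* Adiprasito and Sanyal [1] proved the upper bound theorem for Minkowski sums by relative Stanley–Reisner theory. Building on [1] and [11], Montúfar, Ren and Zhang [7] obtained the sharp vertex bound in closed form. It is Theorem 3 below.

### What is new

The main contribution is the proof of the following theorem. It consists of one linear dependence and one averaging step. It uses no topology, duality, Helly-type theorem or general position.

**Theorem 1.** *If $r\ge d\ge2$, $n_1\ge3$ and $n_2,\dots,n_d\ge2$, then*
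$$f_0(P_1+\dots+P_r)\le\Bigl(1-\frac1{3\cdot2^{d-1}}\Bigr)N .$$

Since $3\cdot 2^{d-1}\le 3^d\le(d+1)^r$, this contains Sanyal's theorem. **Section 2 alone is therefore a complete proof of that theorem.**

Section 3 proves the projection theorem, in a quantitative form, by applying the Borsuk–Ulam theorem directly to medians of facet functionals. Gale transforms, auxiliary complexes, Sarkaria's theorem and Kneser graphs are not needed.

**Theorem 2.** *Let $r\ge d\ge2$. Let $P$ be combinatorially equivalent to a product of $r$ simplices, each of dimension at least $2$. For every affine map $\pi\colon P\to\mathbb R^d$,*
$$f_0(\pi P)\le(1-3^{-d})\,f_0(P).$$

In Sanyal's setting, this gives a loss of at least $((d+1)/3)^d$ vertices instead of one.

Section 4 is a supplement. It gives a short proof of the known sharp bound, independent of [1] and [11].

**Theorem 3** ([7]; see also [1, 11]). *If $r\ge d\ge2$ and all $n_i\ge2$, then*
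$$f_0(P_1+\dots+P_r)\le\binom{r-1}{d-1}+\sum_{\substack{I\subseteq\{1,\dots,r\}\\ |I|<d}}\ \prod_{i\in I}(n_i-1).$$

For Theorems 1 and 3 the contribution is the proof, not the numerical bound.

## 2. Proof of Theorem 1

Call a tuple $(v_1,\dots,v_r)\in V_1\times\dots\times V_r$ *good* if some linear functional $\ell$ satisfies
$$\ell(w-v_i)>0\qquad\text{for all } i \text{ and all } w\in V_i\setminus\{v_i\},$$
and *bad* otherwise. Every vertex of $P_1+\dots+P_r$ is the sum of a good tuple, because a functional with a unique minimizer on the sum has a unique minimizer on each summand. So it suffices to show that at least a fraction $1/(3\cdot2^{d-1})$ of all tuples are bad.

A *box* is a product $A_1\times\dots\times A_r$ of subsets $A_i\subseteq V_i$, where $|A_1|=3$, $|A_2|=\dots=|A_d|=2$, and $|A_i|=1$ for $i>d$.

**Every box contains a bad tuple.** Write $A_1=\{a,b,c\}$, and $A_i=\{a_i,b_i\}$ for $2\le i\le d$. The $d+1$ vectors $b-a,\ c-a,\ b_2-a_2,\ \dots,\ b_d-a_d$ are linearly dependent. Hence there are coefficients, not all zero, with
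$$\alpha a+\beta b+\gamma c+\sum_{i=2}^d\lambda_i(b_i-a_i)=0,\qquad \alpha+\beta+\gamma=0 .$$
Some two of $\alpha,\beta,\gamma$ are both nonnegative or both nonpositive. Negating the relation if necessary and renaming $a,b,c$, we may assume $\beta,\gamma\ge0$. Exchanging the names $a_i,b_i$ where necessary, we may also assume that every $\lambda_i\ge0$. Since $\alpha=-\beta-\gamma$, we obtain
$$\beta(b-a)+\gamma(c-a)+\sum_{i=2}^d\lambda_i(b_i-a_i)=0$$
with nonnegative coefficients, not all zero. No linear functional can be positive on all these $d+1$ vectors. So the tuple of the box that begins with $(a,a_2,\dots,a_d)$ is bad.

**Averaging.** Choose a box uniformly at random, and then one of its $3\cdot2^{d-1}$ tuples uniformly at random. By symmetry, the result is uniformly distributed on $V_1\times\dots\times V_r$. It is bad with probability at least $1/(3\cdot2^{d-1})$. ∎

Reading off the signs of a dependence is the idea behind Radon's lemma. The averaging step is Sanyal's pigeonhole argument [9], applied to smaller boxes.

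## 3. Proof of Theorem 2

In a combinatorial product, corresponding edges need not be parallel, so the argument above does not apply. We use the classical **Borsuk–Ulam theorem** [5, Theorem 2.1.1]: every continuous map $g\colon S^{d-1}\to\mathbb R^{d-1}$ with $g(-u)=-g(u)$ has a zero.

**Products of $d$ triangles.** First let $P$ be combinatorially equivalent to a product of $d$ triangles. Identify its affine hull with $\mathbb R^{2d}$, and translate the image so that $\pi$ is linear. The facet inequalities of $P$ come in $d$ triples
$$h_{ij}(x)\ge c_{ij}\qquad(1\le i\le d,\ 1\le j\le3),$$
with $h_{ij}$ linear. For every choice of two inequalities from each triple, there is a vertex at which exactly the chosen inequalities are tight.

Let $m_i(u)$ be the median of $h_{i1}(u),h_{i2}(u),h_{i3}(u)$. This function is continuous, and $m_i(-u)=-m_i(u)$. Since $\dim\ker\pi\ge d$, we may apply Borsuk–Ulam on the unit sphere of a $d$-dimensional subspace of $\ker\pi$. We obtain a nonzero $u\in\ker\pi$ with
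$$m_1(u)=\dots=m_{d-1}(u)=0.$$
Replacing $u$ by $-u$ if necessary, we also have $m_d(u)\ge0$.

We can therefore choose from each triple two inequalities with $h_{ij}(u)\ge0$. Let $v$ be the vertex at which exactly these are tight. For small $\varepsilon>0$, the point $v+\varepsilon u$ lies in $P$ and has the same image as $v$.

Suppose that $f_0(\pi P)=f_0(P)$. Every vertex of $\pi P$ is the image of a vertex of $P$, so $\pi$ is a bijection between the two vertex sets. The preimage in $P$ of the vertex $\pi(v)$ is then a face whose only vertex is $v$. It thus equals $\{v\}$, yet it contains $v+\varepsilon u$. This contradiction gives $f_0(\pi P)\le3^d-1$.

**The general case.** For each vertex of $\pi P$, mark one vertex of $P$ that maps to it. Consider the faces $F$ of $P$ obtained by choosing a triangle in each of the first $d$ factors and a vertex in each remaining factor.

The marked vertices of such a face map to distinct vertices of $\pi F$. By the first part, at most $3^d-1$ of its $3^d$ vertices are marked. Every vertex of $P$ lies in the same number of these faces. So at most a fraction $1-3^{-d}$ of the vertices of $P$ are marked. ∎

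The use of medians comes from the usual proof of the ham sandwich theorem. Detecting a lost vertex by a kernel direction that points into $P$ is the easy half of Ziegler's projection lemma [12].

## 4. Supplement: proof of Theorem 3

Nerves were used for the analogous problem on convex partitions of affine space by Goujon, Etemadi and Unser [3]. We work on the sphere and use two textbook facts. Cohomology has real coefficients.

* **Nerve theorem** [4, Corollary 4G.3]. If all nonempty intersections of members of a finite family of open subsets of a sphere are contractible, then the nerve of the family is homotopy equivalent to its union.
* For $d\ge2$, a proper open subset $W$ of $S^{d-1}$ has $H^k(W)=0$ for all $k\ge d-1$ [4, Proposition 3.29], whereas $\dim H^{d-1}(S^{d-1})=1$.

Let $G$ be the set of good tuples from Section 2. It suffices to bound $|G|=\dim\mathbb R^G$. For $I\subseteq\{1,\dots,r\}$, let $F_I\subseteq\mathbb R^G$ be the space of functions that depend only on the coordinates in $I$.

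For $v\in V_i$, let $C_{i,v}\subset S^{d-1}$ be the set of unit functionals whose unique minimizer on $P_i$ is $v$. It is open, spherically convex and contained in an open hemisphere. Hence all nonempty intersections of such sets are contractible. For fixed $i$, the sets $C_{i,v}$ are pairwise disjoint and their union is dense.

Let $|I|\ge d$, and consider the nerve of the sets $C_{i,v}$ with $i\in I$ and $v\in V_i$. Each simplex uses each index $i$ at most once. The simplices of dimension $|I|-1$ are exactly the restrictions of good tuples to $I$, because a nonempty open intersection contains a functional with a unique minimizer on every summand.

Order the vertices of each simplex by $i$. The cochains of degree $|I|-1$ are then the functions on these restricted tuples. The coboundaries are the sums of functions that each omit one coordinate. By the nerve theorem,
$$F_I\Big/\sum_{i\in I}F_{I\setminus\{i\}}\ \cong\ H^{|I|-1}\Bigl(\bigcup_{i\in I,\ v\in V_i}C_{i,v}\Bigr).\tag{1}$$
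In particular, this quotient has dimension at most $1$ when $|I|=d$.

Now let $|I|\ge d$ and $1\notin I$. Fix $w\in V_1$ and repeat the argument with the sets $C_{1,w}\cap C_{i,v}$. Their union is a proper open subset of the sphere, so its cohomology in degree $|I|-1$ vanishes. Thus, on the good tuples with $v_1=w$, every function of the coordinates in $I$ is a sum of such functions that each omit one coordinate. Doing this for every $w$ gives
$$F_{I\cup\{1\}}=\sum_{i\in I}F_{(I\cup\{1\})\setminus\{i\}}.\tag{2}$$

By repeated use of (2), $\mathbb R^G$ is the sum of the $\binom{r-1}{d-1}$ spaces $F_J$ with $1\in J$ and $|J|=d$. By (1), it follows that
$$|G|\le\binom{r-1}{d-1}+\dim\sum_{|I|<d}F_I .$$

Finally, fix $o_i\in V_i$ for each $i$. Since $\mathbf 1[v_i=o_i]=1-\sum_{w\ne o_i}\mathbf 1[v_i=w]$, the last space is spanned by the functions
$$\prod_{i\in I}\mathbf 1[v_i=w_i],\qquad |I|<d,\quad w_i\in V_i\setminus\{o_i\}.$$
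This list has $\sum_{|I|<d}\prod_{i\in I}(n_i-1)$ members. ∎

## References

1. K. Adiprasito and R. Sanyal, *Relative Stanley–Reisner theory and Upper Bound Theorems for Minkowski sums*, Publ. Math. IHÉS 124 (2016). arXiv:1405.7368.
2. K. Fukuda and C. Weibel, *f-vectors of Minkowski additions of convex polytopes*, Discrete Comput. Geom. 37 (2007), 503–516.
3. A. Goujon, A. Etemadi and M. Unser, *On the number of regions of piecewise linear neural networks*, arXiv:2206.08615.
4. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
5. J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.
6. B. Matschke, J. Pfeifle and V. Pilaud, *Prodsimplicial-neighborly polytopes*, Discrete Comput. Geom. 46 (2011). arXiv:0908.4177.
7. G. Montúfar, Y. Ren and L. Zhang, *Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums*, SIAM J. Appl. Algebra Geom. 6 (2022), 618–649. arXiv:2104.08135.
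8. T. Rörig and R. Sanyal, *Non-projectability of polytope skeleta*, Adv. Math. 229 (2012). arXiv:0908.0845.
9. R. Sanyal, *Topological obstructions for vertex numbers of Minkowski sums*, J. Combin. Theory Ser. A 116 (2009). arXiv:math/0702717. Theorem numbers refer to the arXiv version.
10. C. Weibel, *Minkowski Sums of Polytopes: Combinatorics and Computation*, Ph.D. thesis no. 3883, EPFL, 2007.
11. C. Weibel, *Maximal f-vectors of Minkowski sums of large numbers of polytopes*, Discrete Comput. Geom. 47 (2012). arXiv:1002.0155.
12. G. M. Ziegler, *Projected products of polygons*, Electron. Res. Announc. Amer. Math. Soc. 10 (2004), 122–134.
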